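\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bU}{\mathbf U}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sD}{\mathsf D}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{A characterization of structurally stable smooth flows for the three-dimensional steady Euler--Poisson system}
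\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a geometric criterion for the structural stability of a smooth steady Euler--Poisson or Euler flow in a three-dimensional domain bounded by noncharacteristic entrances and exits. The flow need not have any symmetry, and its Mach number, vorticity and sonic set are arbitrary. It is stable if no streamline is trapped, the frequency of every trapped Mach ray tends to zero, and the linearized problem has trivial kernel. Under an aperiodicity and a transversality assumption on the rays, these three conditions are also necessary. For potential flows the condition on Mach rays means that the flow accelerates at every exceptional sonic point. For spiral flows it is decided by one explicit function of the radius. As a consequence, the supersonic spiral flows of Wang and Zhang are stable under general three-dimensional perturbations for suitable boundary conditions, while some other supersonic spiral flows are unstable for all boundary conditions.
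\end{abstract}

\section{Introduction and main results}

This paper studies smooth solutions of the steady Euler--Poisson system
\begin{equation}\label{EP}
\begin{cases}
\dv(\rho\bu)=0,\\
\dv(\rho\bu\otimes\bu)+\nabla P=\rho\nabla\Phi,\\
\bu\cdot\nabla S=0,\\
\Delta\Phi=\kappa\rho-b(x).
\end{cases}
\end{equation}
The unknowns are the density $\rho>0$, the velocity $\bu$, the entropy $S$ and the potential $\Phi$, and $P=e^S\rho^\gamma$ with $\gamma>1$. The real constant $\kappa$ is arbitrary. For $\kappa=1$ the system describes electrons in an ion background $b$, and for $\kappa=0$ it is the full Euler system with a given potential force. The sound speed, the Mach number and the Bernoulli function are
\[
c=\sqrt{\gamma P/\rho},\qquad M=\frac{|\bu|}{c},\qquad K=\frac{|\bu|^2}2+\frac{c^2}{\gamma-1}-\Phi .
\]
The flow occupies a connected open subset $\Omega$ of a flat torus $\T^3$, with smooth boundary $\Gamma\ne\emptyset$ and outer normal $n$. This includes bounded domains of $\R^3$, concentric cylinders with an axial period, and channels with a periodic cross section.

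Structural stability asks whether a given flow persists when the data are changed. For the Euler--Poisson system it was proved near one-dimensional subsonic and supersonic flows in \cite{BDX,BDXX}. Accelerating transonic flows were treated by Kuz'min \cite{Ku} for the von K\'arm\'an equation, and by Weng and Xin \cite{WX} in three dimensions within irrotational and Beltrami flows. In the opposite direction, Morawetz \cite{Mo} showed that smooth transonic flows past a profile do not persist.

The spiral flows of Courant and Friedrichs \cite[Section 104]{CF} were shown to be stable under planar, axisymmetric and helical perturbations in \cite{WXY,KW}. Wang and Zhang \cite{WZ} considered Euler--Poisson spiral flows whose radial velocity is subsonic and whose angular velocity is supersonic. They proved stability under axisymmetric perturbations and, with a restriction on the outer radius, under planar ones. They left general three-dimensional perturbations open. The closest result to ours is the recent theorem of Weng and Yang \cite{WY} on inward transonic spiral Euler flows under general three-dimensional perturbations. Their multiplier does not apply to outward flows \cite[Remark 1.3]{WY}.

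In these stability results for the Euler and Euler--Poisson systems, the background flow depends on one variable and the estimates use its particular form. Our aim is to decide which flows are stable without assuming any such form.

With $\bU=(P,\bu,S)$, we write \eqref{EP} in symmetric form and allow a source $f=(f_0,\mathbf f,f_4)$:
\begin{equation}\label{sym}
\frac{\bu\cdot\nabla P}{\gamma P}+\dv\bu=f_0,\quad
\rho\bu\cdot\nabla\bu+\nabla P-\rho\nabla\Phi=\mathbf f,\quad
\rho\bu\cdot\nabla S=f_4,\quad \Delta\Phi=\kappa\rho-b .
\end{equation}
For $f=0$ this is equivalent to \eqref{EP}.

\subsection{Background flows and their rays}

A \emph{background flow} is any solution $(\bar\bU,\bar\Phi)\in C^\infty(\overline\Omega)$ of \eqref{EP}, with $b=\bar b$ and $\bar\rho>0$, whose normal velocity satisfies $\bar u_n\notin\{0,\pm\bar c\}$ on $\Gamma$. Each component of $\Gamma$ then belongs to one of the sets
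\[
\Gamma_{en}^+=\{\bar u_n<-\bar c\},\quad \Gamma_{en}^-=\{-\bar c<\bar u_n<0\},\quad
\Gamma_{ex}^-=\{0<\bar u_n<\bar c\},\quad \Gamma_{ex}^+=\{\bar u_n>\bar c\}.
\]
Put $\Gamma^-=\Gamma_{en}^-\cup\Gamma_{ex}^-$. On $\Gamma^-$ the total speed may be subsonic, sonic or supersonic. Define
\[
\lambda(x,\xi)=\bar\bu(x)\cdot\xi-\bar c(x)|\xi|,\qquad
\Sigma=\{(x,\xi):x\in\overline\Omega,\ \xi\ne0,\ \lambda(x,\xi)=0\}.
\]
A \emph{Mach ray} is a solution of $\dot x=\p_\xi\lambda$, $\dot\xi=-\p_x\lambda$ that lies in $\Sigma$. It is the path of a stationary sound wave with wave vector $\xi$, and exists only where $\bar M\ge1$. A streamline or a Mach ray is \emph{trapped} if $x(t)\in\overline\Omega$ for all $t\in\R$, and \emph{forward trapped} if this holds for all $t\ge0$. Our geometric conditions are the following.
\begin{enumerate}
\item[(C1)] No streamline is trapped.
\item[(C2)] Every trapped Mach ray is \emph{red-shifted}, that is, $|\xi(t)|\to0$ as $t\to+\infty$.
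\end{enumerate}
Two further assumptions are used only to prove necessity.
\begin{enumerate}
\item[(G1)] The points of $\Sigma$ that lie over $\{\bar M>1\}$ and on no periodic Mach ray are dense in $\Sigma$.
\item[(G2)] No forward trapped Mach ray has $\dot x\cdot n=0$ at a point of $\Gamma$.
\end{enumerate}
Assumption (G2) holds automatically if the flow is subsonic on $\Gamma^-$.

\subsection{Structural stability of general flows}

On $\Gamma^-$ let $\Theta=\bu_{\tan}/u_n$ be the flow direction. For a tangent vector $\eta\neq0$ put
\begin{equation}\label{R}
\tau=\bar\bu\cdot\eta,\qquad R=\tau^2-(\bar c^2-\bar u_n^2)|\eta|^2 .
\end{equation}
Mach rays meet $\Gamma^-$ exactly where $R\ge0$, and $\tau\neq0$ there. Given $\delta>0$, choose smooth real functions $\beta(x,\eta)$ and $\beta_*(x,\eta)$, odd in $\eta$ and homogeneous of degrees $1$ and $-1$, such that
\begin{equation}\label{transp}
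\beta\beta_*=1\quad\text{and}\quad \sqrt R\le\beta\sgn\tau\le\max\{\sqrt R,\delta|\eta|\}\qquad\text{where }R\ge0 .
\end{equation}
Real pseudodifferential operators $\mathcal B$ on $\Gamma_{en}^-$ and $\mathcal B_*$ on $\Gamma_{ex}^-$ of order zero are called \emph{$\delta$-transparent} if their principal symbols are
\[
\frac{\beta\,\eta}{\bar\rho\bar c\,\bar u_n^2|\eta|^2}\qquad\text{and}\qquad \bar\rho\bar c\,\bar u_n^2\,\beta_*\,\eta^{T}.
\]
Such operators exist for every $\delta$. On a component where the flow is subsonic we have $R<0$, so they may be taken to be zero. Finally, divide the components of $\Gamma$ into two groups $\Gamma_D\ne\emptyset$ and $\Gamma_N$.

\begin{problem}\label{prob}
Given small data $d=(f,b-\bar b,g,g_D,g_N)$, find a solution of \eqref{sym} near the background flow such that
\begin{equation}\label{BC}
\begin{cases}
\bU=\bar\bU+g&\text{on }\Gamma_{en}^+,\\
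\big(\Theta+\mathcal B(P-\bar P),\,K,\,S\big)=(\bar\Theta,\bar K,\bar S)+g&\text{on }\Gamma_{en}^-,\\
P+\mathcal B_*(\Theta-\bar\Theta)=\bar P+g&\text{on }\Gamma_{ex}^-,\\
\Phi=\bar\Phi+g_D&\text{on }\Gamma_D,\\
\p_n\Phi=\p_n\bar\Phi+g_N&\text{on }\Gamma_N .
\end{cases}
\end{equation}
\end{problem}

On subsonic components these are the usual conditions: direction, Bernoulli function and entropy at the entrance, and pressure at the exit. Where Mach rays reach $\Gamma^-$, they are nonreflecting conditions in the spirit of \cite{EM,Gi}.

Write $\|\cdot\|_k$ and $|\cdot|_k$ for the norms of $H^k(\Omega)$ and $H^k(\Gamma)$, and put $\tn{U}_k=\|U\|_k+|U|_k$. Let $\mathcal Y^k$ be the space of data with norm
\[
\|d\|_{\mathcal Y^k}=\|f\|_k+\|b-\bar b\|_{k-1}+|g|_k+|g_D|_{k+1/2}+|g_N|_{k-1/2}.
\]
Throughout the paper $s\ge5$ is a fixed integer.

\begin{definition}\label{def}
The background flow is \emph{stable up to finitely many modes} if there are a finite-dimensional space $\mathcal E$ of smooth data and constants $\varepsilon,C>0$ with the following property. Whenever $\|d\|_{\mathcal Y^s}\le\varepsilon$, there is $d'\in\mathcal E$ such that Problem \ref{prob} with data $d+d'$ has a solution with
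\begin{equation}\label{stab}
\|d'\|_{\mathcal Y^s}+\|\bU-\bar\bU\|_s+\|\Phi-\bar\Phi\|_{s+1}\le C\|d\|_{\mathcal Y^s}.
\end{equation}
It is \emph{structurally stable} if this holds with $\mathcal E=\{0\}$.
\end{definition}

Let $N$ be the dimension of the space of solutions in $H^s\times H^{s+1}$ of the homogeneous linearization of Problem \ref{prob} at the background flow. Our last condition is
\begin{enumerate}
\item[(C3)] $N=0$.
\end{enumerate}
The first main result gives sufficiency.

\begin{theorem}\label{th1}
Let a background flow satisfy {\rm(C1)} and {\rm(C2)}. There is $\delta_0>0$ such that the following holds for all $\delta_0$-transparent $\mathcal B,\mathcal B_*$.
\begin{enumerate}[\rm(i)]
\item $N<\infty$, and the flow is stable up to finitely many modes with $\dim\mathcal E=N$.
\item If $N=0$, there are $\varepsilon,\varepsilon_1,C>0$ such that for $\|d\|_{\mathcal Y^s}\le\varepsilon$, Problem \ref{prob} has exactly one solution with $\tn{\bU-\bar\bU}_s+\|\Phi-\bar\Phi\|_{s+1}\le\varepsilon_1$. It satisfies
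\[
\tn{\bU-\bar\bU}_s+\|\Phi-\bar\Phi\|_{s+1}\le C\|d\|_{\mathcal Y^s}.
\]
\item Suppose that the flow is real analytic near $\overline\Omega$, and that some smooth function $\psi$ satisfies $|\bar\bu\cdot\nabla\psi|\notin\{0,\bar c|\nabla\psi|\}$ on $\overline\Omega$. Then the conclusion of {\rm(ii)} holds for any $N$, after an arbitrarily small linear operator of finite rank, acting on the Cauchy data of the perturbation on $\Gamma$, is added to \eqref{BC}.
\end{enumerate}
\end{theorem}

The second main result shows that the conditions are also necessary.

\begin{theorem}\label{th2}
Let a background flow satisfy {\rm(G1)} and {\rm(G2)}. There is $\delta_1>0$ such that the following holds for all $\delta_1$-transparent $\mathcal B,\mathcal B_*$.
\begin{enumerate}[\rm(i)]
\item The flow is structurally stable if and only if {\rm(C1)}, {\rm(C2)} and {\rm(C3)} hold.
\item If {\rm(C1)} holds, the flow is stable up to finitely many modes if and only if {\rm(C2)} holds.
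\end{enumerate}
\end{theorem}

Part of the obstruction is independent of the boundary conditions.

\begin{theorem}\label{th3}
Suppose that a nonperiodic Mach ray stays in $\Omega$ for all $t\in\R$, meets $\{\bar M>1\}$, and has $\inf_t|\xi(t)|>0$. Then the property in Definition \ref{def} fails for every finite-dimensional $\mathcal E$. It fails even if all boundary conditions are dropped and $d$ consists only of a perturbation $b-\bar b\in C_c^\infty(\Omega)$.
\end{theorem}

\subsection{Potential flows and spiral flows}

Following Bers \cite{Be}, call a sonic point \emph{exceptional} if $\nabla\bar M\times\bar\bu=0$ there. The next result covers potential flows ($\alpha=1$) and a class of flows with large vorticity.

\begin{theorem}\label{th4}
Suppose that $\bar\bu=\alpha\nabla\varphi\ne0$ on $\overline\Omega$, with smooth functions $\varphi$ and $\alpha>0$. Then {\rm(C1)} holds, and {\rm(C2)} is equivalent to
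\begin{equation}\label{acc}
\bar\bu\cdot\nabla\bar M>0\quad\text{at every exceptional sonic point.}
\end{equation}
Assumption {\rm(G1)} holds if every sonic point is a limit of supersonic points. If $\{\bar M\ge1\}$ is nonempty and does not meet $\Gamma$, then \eqref{acc} fails.
\end{theorem}

Thus deceleration through a nonexceptional sonic point is harmless. The last assertion, combined with Theorem \ref{th2}, is an analogue of Morawetz's theorem for supersonic pockets in the interior of a three-dimensional flow.

Now let $\Omega=\{r_0<r<r_1\}$ in cylindrical coordinates $(r,\theta,z)$, with period $L_z$ in $z$. By a \emph{spiral flow} we mean a background flow that depends only on $r$, with constant $\bar b$, velocity $\bar U_1\mathbf e_r+\bar U_2\mathbf e_\theta$, and $0<|\bar U_1|<\bar c$. Put
\begin{equation}\label{V}
V(r)=\frac{\bar U_1^2+\bar U_2^2-\bar c^2}{r^2(\bar c^2-\bar U_1^2)} .
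\end{equation}

\begin{theorem}\label{th5}
\begin{enumerate}[\rm(i)]
\item If $V'\ne0$ wherever $V\ge0$, then the spiral flow satisfies {\rm(C1)}, {\rm(C2)} and the hypotheses of Theorem \ref{th1}{\rm(iii)}. This is the case whenever $r\bar\Phi'+|\bar\bu|^2\ge0$. The resulting stability also holds in the cylinder $-1<z<1$ with $u_3=\p_z\Phi=0$ on the lids, for data whose reflections across the lids lie in $\mathcal Y^s$.
\item If $V'(r_*)=0<V(r_*)$ for some $r_*\in(r_0,r_1)$ and $L_z\sqrt{V(r_*)}/\pi$ is irrational, then the conclusion of Theorem \ref{th3} holds. There are such flows with $\bar U_1^2<\bar c^2<\bar U_2^2$.
\end{enumerate}
\end{theorem}

\begin{remark}
The flows of \cite{WZ} have $\bar\Phi'>0$, and Euler flows without force have $\bar\Phi'=0$. So part (i) covers all of them, for every $\gamma>1$, all radii and both directions of flow. Our conditions on a supersonic part of $\Gamma^-$ are nonlocal, whereas those of \cite{WY,WZ} are local. Curved slip walls, which are allowed in \cite{WX}, are not treated here. The negative results concern the estimate \eqref{stab} and do not exclude solvability with a loss of derivatives.
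\end{remark}

\begin{remark}
As in Friedrichs \cite{Fr} and in \cite{WY}, we work with the first order system as a whole. Our multiplier depends on the wave vector and is obtained from the dynamics of the rays. Escape functions go back to \cite{DH}, and our use of them at trapped sets is inspired by the red-shift and radial point estimates of \cite{DR,Va}. The boundary multiplier is a variant of Kreiss's symmetrizer \cite{Kr}. Lemma \ref{action} is Blokhintzev's conservation of wave action \cite{Bl}, and the duality in Lemma \ref{weight} follows Sullivan \cite{Su}. Section 3 adapts arguments for quasi-Anosov systems and evolution semigroups \cite{Ma,CL}, where assumptions like (G1) are customary.
\end{remark}

Section 2 contains the linear theory and the proof of Theorem \ref{th1}. Theorems \ref{th2} and \ref{th3} are proved in Section 3, and Theorems \ref{th4} and \ref{th5} in Section 4.

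\section{The stability analysis for red-shifted flows}

From now on we omit the bars on background quantities, and we extend these smoothly to $\T^3$ with $\rho,P>0$. All pseudodifferential operators are classical. We write $D=-i\p$ and $\{p,q\}=\p_\xi p\cdot\p_xq-\p_xp\cdot\p_\xi q$.

\subsection{The linearized problem}

Let $U=(p,\bv,\sigma)$ and $\Psi$ be the perturbations of $\bU$ and $\Phi$, and put $\dot\rho=\rho(p/P-\sigma)/\gamma$. The linearization of \eqref{sym} is
\begin{equation}\label{lin}
LU-(0,\rho\nabla\Psi,0)=f,\qquad \kappa\dot\rho-\Delta\Psi=b-\bar b,\qquad L=\sum_{i=1}^3A^i\p_i+B,
\end{equation}
where
\begin{gather*}
A(x,\xi):=\sum_i\xi_iA^i=(\bu\cdot\xi)A^0+\begin{pmatrix}0&\xi^T&0\\ \xi&0&0\\0&0&0\end{pmatrix},\qquad
A^0=\operatorname{diag}\Big(\frac1{\gamma P},\rho I_3,\rho\Big),\\
BU=\Big(\frac{\bv\cdot\nabla P}{\gamma P}+\frac{p\dv\bu}{P},\ \ \rho\bv\cdot\nabla\bu-\frac{\dot\rho}{\rho}\nabla P,\ \ \rho\bv\cdot\nabla S\Big).
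\end{gather*}
With $A^n=A(x,n)$ and $\sD=B+B^T-\sum\p_iA^i$, integration by parts gives
\begin{equation}\label{green}
2\operatorname{Re}\langle LU,U\rangle_\Omega=\langle A^nU,U\rangle_\Gamma+\langle\sD U,U\rangle_\Omega .
\end{equation}

Relative to $A^0$, the matrix $A(x,\xi)$ has the simple eigenvalues $\bu\cdot\xi\mp c|\xi|$ and the triple eigenvalue $\bu\cdot\xi$. Hence the characteristic set over $\overline\Omega$ is the disjoint union of $\Sigma$, its image $\Sigma'$ under $\xi\mapsto-\xi$, and $\Sigma_0=\{\bu\cdot\xi=0\}$. Near a characteristic point let $\lambda_\circ$ be the eigenvalue that vanishes there. Since its multiplicity is constant,
\begin{equation}\label{bracket}
\{A,h\}=\{\lambda_\circ,h\}A^0\quad\text{as forms on }\ker A(x,\xi),\quad\text{for scalar }h .
\end{equation}
The eigenvector for $\lambda$ is $\mathbf r=(2\rho)^{-1/2}(\rho c,-\hat\xi,0)$, where $\hat\xi=\xi/|\xi|$. It satisfies $A^0\mathbf r\cdot\mathbf r=1$.

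\begin{lemma}\label{action}
For $x\in\overline\Omega$ and $\xi\ne0$ we have $\sD\mathbf r\cdot\mathbf r=-\{\lambda,\log(c|\xi|)\}$.
\end{lemma}
\begin{proof}
The background satisfies $\dv(\rho\bu)=0$ and $\bu\cdot\nabla P=-\gamma P\dv\bu$. For $\sigma=0$ the two terms containing $\bv\cdot\nabla P$ cancel in $BU\cdot U$, and we get
\[
\sD U\cdot U=(\gamma-1)\frac{p^2}{\gamma P}\dv\bu+2\rho(\bv\cdot\nabla\bu)\cdot\bv .
\]
Thus $\sD\mathbf r\cdot\mathbf r=\frac{\gamma-1}2\dv\bu+(\hat\xi\cdot\nabla\bu)\cdot\hat\xi$. On the other hand,
\[
\{\lambda,\log(c|\xi|)\}=\{\bu\cdot\xi,\log(c|\xi|)\}=\bu\cdot\nabla\log c-(\hat\xi\cdot\nabla\bu)\cdot\hat\xi,
\]
and $\bu\cdot\nabla\log c=-\frac{\gamma-1}2\dv\bu$.
\end{proof}

Next we compute the boundary form. Use normal coordinates $(x',x_n)$ in a collar of $\Gamma$ in which $u_n\notin\{0,\pm c\}$, and write $\xi=\eta+\zeta n$ with $\eta\perp n$. Characteristic points in the collar have $\eta\ne0$. Define $\tau$ and $R$ by \eqref{R}, and introduce the following affine functions of $\zeta$ and linear functions of $U$:
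\[
\omega=\tau+u_n\zeta,\qquad \nu=c\zeta-\frac{u_n\omega}{c},\qquad\qquad \varpi=\frac p{\rho c},\qquad \ell=u_n\,\eta\cdot\bv-\tau v_n .
\]
Direct expansion gives
\begin{equation}\label{nu}
\nu^2-R=\Big(1-\frac{u_n^2}{c^2}\Big)\big(c^2(|\eta|^2+\zeta^2)-\omega^2\big),\qquad (c^2-u_n^2)\,\omega=c\,(c\tau+u_n\nu).
\end{equation}
So $\omega$ and $\nu^2-R$ are coprime polynomials in $\zeta$. Moreover,
\begin{equation}\label{signs}
|\nu|<|\tau|\quad\text{and}\quad\omega\tau>0\qquad\text{at the real roots of $\nu^2=R$ over }\Gamma^- .
\end{equation}
For a real polynomial $w$ in $\zeta$, define $w_0,w_1$ by $w\equiv\omega(w_0+w_1\nu)$ modulo $\nu^2-R$, and put
\[
q_w(\varpi,\ell)=-2w_0\varpi\ell-w_1(\ell^2+R\varpi^2).
\]
If $R\ge0$, this definition extends to any smooth $w$: the function $w_0+w_1\nu$ interpolates $w/\omega$ at $\nu=\pm\sqrt R$, to first order if $R=0$.

\begin{lemma}\label{alg}
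Let $\sZ=-(A^n)^{-1}A(x,\eta)$. There is a projection $U\mapsto U_0$ of $\R^5$ onto $E_0=\{\varpi=\ell=0\}$ such that, for every real polynomial $w$,
\begin{equation}\label{form}
A^nw(\sZ)U\cdot U=u_n\,w|_{\omega=0}\,A^0U_0\cdot U_0+\rho c\,q_w(\varpi,\ell).
\end{equation}
A Mach ray crosses $\Gamma^-$ transversally into $\Omega$ exactly when $\nu\tau>0$.
\end{lemma}
\begin{proof}
The characteristic polynomial of $\sZ$ is a multiple of $\omega^3(\nu^2-R)$, and $\ker\omega(\sZ)=E_0$. Hence $\R^5=E_0\oplus E_1$ with $E_1=\ker(\nu^2-R)(\sZ)$, and $(\varpi,\ell)$ are coordinates on $E_1$. Since $A^n\sZ$ is symmetric, the sum is $A^n$-orthogonal. On $E_0$ the form $A^n$ equals $u_nA^0$.

Let $\zeta$ be a real or complex root of $\nu^2=R$. Its eigenvector has $\sigma=0$ and $\bv=-c\varpi\xi/\omega$. From $\omega^2=c^2(|\eta|^2+\zeta^2)$ we get $u_n|\eta|^2-\tau\zeta=-\omega\nu/c$. Therefore, with the bilinear dot product,
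\begin{equation}\label{flux}
\ell=\nu\varpi,\qquad A^nU\cdot U=-2\rho c\,\varpi^2\nu/\omega .
\end{equation}
If $R\ne0$, the two sides of \eqref{form} thus agree on both eigenvectors, and these are orthogonal for both forms. The case $R=0$ follows by continuity in $(\bu,c,\eta)$. The last assertion follows from \eqref{flux}, \eqref{signs} and $\dot x\cdot n=A^n\mathbf r\cdot\mathbf r$.
\end{proof}

Let $\cM U$ be the linearization of the first three lines of \eqref{BC}, without the term $-\Psi$ coming from $K$. The linearized flow direction is $\dot\Theta=(u_n\bv_{\tan}-v_n\bu_{\tan})/u_n^2$, so $\eta\cdot\dot\Theta=\ell/u_n^2$. The map $\bv\mapsto(\dot\Theta,\bu\cdot\bv)$ is invertible. Hence, up to an invertible matrix factor,
\begin{equation}\label{Vform}
\cM U=(\bv-\mathcal Vp,\ \sigma)\quad\text{on }\Gamma_{en}^-,
\end{equation}
where $\mathcal V$ has order zero. The principal symbol of $\cM$ is real, and its kernel is
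\begin{equation}\label{kernel}
\begin{cases}
\{0\}\text{ on }\Gamma_{en}^+,\qquad \R^5\text{ on }\Gamma_{ex}^+,\\
\text{a line spanned by a vector with $\varpi\ne0$ and $\ell=-\beta\varpi$ on }\Gamma_{en}^-,\\
\text{the hyperplane $\varpi=-\beta_*\ell$ on }\Gamma_{ex}^- .
\end{cases}
\end{equation}
Over $\Gamma^-$ these relations define a line in the $(\varpi,\ell)$-plane, which we call the \emph{boundary line}.

\subsection{Energy estimates for the linearized problem}

Let $k\ge3$ be an integer. A \emph{weight} is a smooth positive function $w(x,\xi)$, homogeneous of degree $2k$ in $\xi\ne0$. For $\mu\ge0$ consider the two conditions
\begin{align}
&w(\sD+2\mu)-\{\lambda_\circ,w\}A^0>0\ \text{ on }\ker A(x,\xi),\text{ at all characteristic points},\tag{I$_\mu$}\\
&q_w>0\ \text{ on the boundary line, at all $(x,\eta)$ with $x\in\Gamma^-$ and }R\ge0 .\tag{B}
\end{align}

\begin{lemma}\label{weight}
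If {\rm(C1)} and {\rm(C2)} hold, there is a weight satisfying {\rm(I$_0$)}. It satisfies {\rm(B)} whenever \eqref{transp} holds with $\delta$ sufficiently small.
\end{lemma}
\begin{proof}
\textbf{Step 1. A duality argument.} Let $X$ be a smooth vector field on a closed manifold, $\mathcal K$ a compact subset, and $F$ a continuous function. Suppose that $\int_0^tF\to-\infty$ as $t\to+\infty$ along every complete orbit in $\mathcal K$. We claim that $F+XG<0$ on $\mathcal K$ for some smooth $G$.

If not, the Hahn--Banach theorem separates $\{F+XG\}$ from the open cone of negative functions in $C(\mathcal K)$. This gives a probability measure $m$ on $\mathcal K$ with $\int F\,dm\ge0$ and $\int XG\,dm=0$ for all $G$. So $m$ is invariant, and its support consists of complete orbits. By compactness there is $T$ such that each point of the support has a time $t\in(0,T]$ with $\int_0^tF<-1$. Concatenating such times gives $\int_0^tF\le C-t/T$ on the support. Integration against $m$ yields $\int F\,dm<0$, a contradiction.

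\textbf{Step 2. The interior condition.} The Hamilton flow of $\lambda$ commutes with dilations of $\xi$, so it induces a flow on $\T^3\times S^2$. Apply Step 1 to this flow, with $\mathcal K=\Sigma\cap\{|\xi|=1\}$ and $F=\{\lambda,\log|\xi|\}$. By (C2) we obtain $G$, homogeneous of degree zero, with $\{\lambda,|\xi|e^G\}<0$ on $\Sigma$. Near $\Sigma$ set
\[
w=\frac{(|\xi|e^G)^{2k+1}}{c|\xi|}.
\]
Lemma \ref{action} gives $w\,\sD\mathbf r\cdot\mathbf r-\{\lambda,w\}=-w\{\lambda,\log(c|\xi|w)\}>0$ on $\Sigma$. Near $\Sigma'$ define $w$ by evenness in $\xi$, which gives the same inequality there.

By (C1) and Step 1 with $F=0$, there is $G_0(x)$ with $\bu\cdot\nabla G_0<0$ on $\overline\Omega$. Near $\Sigma_0$ take $w=|\xi|^{2k}e^{CG_0}$ with $C$ large. A partition of unity joins the three definitions, and (I$_0$) holds.

\textbf{Step 3. The boundary condition.} Let $|\eta|=1$ and $R\ge0$. At both the entrance and the exit the boundary line is $\ell=-\beta\varpi$. On it,
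\[
q_w=2\beta\varpi^2\Big[w_0-w_1\sgn\tau\Big(\sqrt R+\frac{(|\beta|-\sqrt R)^2}{2|\beta|}\Big)\Big].
\]
By \eqref{transp} the last fraction is at most $\delta/2$, and $w_1$ is bounded. The number $w_0-w_1\sgn\tau\sqrt R$ is a value of $w/\omega$ at a real root. By \eqref{signs} it has the sign of $\tau$, and it is bounded away from zero. Since $\beta\tau>0$, (B) holds for small $\delta$.
\end{proof}

For real symmetric matrix functions $a=(a^1,a^2,a^3)$ put $L_a=L+\sum a^i\p_i$. The next estimate loses no derivatives and is uniform in $a$.

\begin{lemma}\label{energy}
Let $\cM$ be any boundary operator of order zero whose principal symbol is real and has a kernel of the form \eqref{kernel}, for some smooth real $\beta,\beta_*$. Suppose that a weight satisfies {\rm(I$_{\mu_0}$)} and {\rm(B)}. Then there is $\varepsilon>0$ such that, for $\mu\ge\mu_0$, $\|a\|_k\le\varepsilon$ and $U\in C^\infty(\overline\Omega)$,
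\begin{equation}\label{est}
\tn{U}_k\le C_\mu\big(\|(L_a+\mu)U\|_k+|\cM U|_k+\|U\|_0\big).
\end{equation}
\end{lemma}
\begin{proof}
\textbf{Step 1. The multipliers.} We construct finitely many real symbols $h$, homogeneous of degree $k$. Each is either supported over a compact subset of $\Omega$, or supported over the collar and polynomial of degree at most two in $\zeta$. They will have two properties.
\begin{enumerate}[(a)]
\item Near each characteristic point, $\sum h^2-w$ is a smooth multiple of $\lambda_\circ$, where $w$ is a weight satisfying (I$_{\mu_0}$).
\item On $\Gamma$, the matrix $A^n\sum h^2(\sZ)$ is positive definite on the kernel \eqref{kernel}.
\end{enumerate}

Work in the collar with $|\eta|=1$, and use $\nu$ as the variable in place of $\zeta$. By Whitney's theorem on even functions \cite{Wh}, $\sqrt w=h_e(\nu^2)+\nu h_o(\nu^2)$, where $h_e,h_o$ are smooth on $\R$ and smooth in $(x,\eta)$. Hence $\sqrt w=h_e(R)+\nu h_o(R)+(\nu^2-R)h_*$ with $h_*$ smooth. Put
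\[
\tilde h=h_e(R)+\nu h_o(R)+(\nu^2-R)\,h_*|_{\omega=0},
\]
and extend it homogeneously. Then $\sqrt w-\tilde h$ is a smooth multiple of $\omega(\nu^2-R)$. Take $\chi_1^2+\chi_2^2=1$, with $\chi_1\in C_c^\infty(\Omega)$ and $\chi_2$ supported in the collar. The symbols $\chi_1\sqrt w$ and $\chi_2\tilde h$ satisfy (a). On $\Gamma_{ex}^+$ they satisfy (b), because there $A^n>0$ and $\sZ$ is self-adjoint for $A^n$. On $\Gamma_{en}^+$ there is nothing to prove.

Over $\Gamma^-$, consider the compact set of $(x,\eta)$ at which $q_{\tilde h^2}$ is not positive on the boundary line. By (B) it lies in $\{R<0\}$. At such a point, $\varpi\ell$ and $\ell^2+R\varpi^2$ cannot both vanish on the line, so some choice of $(w_0,w_1)$ makes $q$ positive on it. The ring $\R[\nu]/(\nu^2-R)$ is isomorphic to $\mathbb C$, so each of its elements is a square. We can therefore find $h=\omega(c_0+c_1\nu)$ with $q_{h^2}>0$ on the boundary line, at this point and nearby.

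Cut these symbols off in $(x,\eta)$ inside $\{R<0\}$, and add large multiples of finitely many of them to the family. Then $q_{\sum h^2}>0$ on every boundary line. Property (a) persists, since the new symbols contain the factor $\omega$ and vanish near $\Sigma\cup\Sigma'$.

Now \eqref{form} gives (b) on $\Gamma_{ex}^-$, where $u_n>0$. On $\Gamma_{en}^-$ the first term of \eqref{form} is nonpositive, but $|U_0|\le C|\varpi|$ on the kernel. Multiply $w$ near $\Sigma_0$ by a small constant $\vartheta^2>0$, which preserves (I$_{\mu_0}$). Accordingly replace $\tilde h$ by
\[
\tilde h-(1-\vartheta)(\nu^2-R)\Big[\frac{\tilde h}{\nu^2-R}\Big]_{\omega=0}.
\]
This multiplies the first term of \eqref{form} by $\vartheta^2$ and leaves the second unchanged. For small $\vartheta$, (a) and (b) hold everywhere.

Quantize each $h$ as a scalar operator $H$. In the first case $H$ is pseudodifferential, with kernel compactly supported in $\Omega\times\Omega$. In the second case $H=\sum_{l\le2}H_lD_n^l$, where $H_l$ is tangential of order $k-l$.

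\textbf{Step 2. Traces and commutators.} Suppose that the lemma is false. By interpolation, there are $a_j\to0$ in $H^k$, $\mu_j\ge\mu_0$ and smooth $U_j$ with
\[
\tn{U_j}_k=1,\qquad \|(L_{a_j}+\mu_j)U_j\|_k+|\cM U_j|_k+(1+\mu_j)\|U_j\|_{k-1/4}\to0 .
\]
Put $T_m(U)=\sum_{l\le m}|\p_n^lU|_{m-l}$. Since $A^n$ is invertible, $T_k(U)\le C(|U|_k+T_{k-1}(LU))$. The trace theorem gives $T_{k-1}(U)\le C\|U\|_{k-1/4}$. As $k-1>1$, the product estimates on the surface $\Gamma$ give $T_{k-1}(a\,\p U)\le C\|a\|_kT_k(U)$. It follows that
\begin{equation}\label{traces}
T_k(U_j)\le C,\qquad T_{k-1}(U_j)+T_{k-1}(LU_j)+\|LU_j\|_{k-1}\to0 .
\end{equation}

Both $H$ and $[L,H]$ are finite sums of terms $E\p^\alpha$, with $|\alpha|\le k$ and $E$ an interior or tangential operator of order zero. We have
\[
[E\p^\alpha,a]=E[\p^\alpha,a]+[E,a]\p^\alpha .
\]
The first term maps $H^{k-1}$ to $L^2$ with norm $O(\|a\|_k)$, by the Moser inequality. For the second we use Calder\'on's estimate $\|[E,a]\p v\|_{L^2}\le C\|a\|_{C^1}\|v\|_{L^2}$; see \cite[Chapters 3 and 4]{Ta2}. It applies in the collar because $k\ge3$, so each top order term of $H$ contains a tangential derivative. Hence
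\[
\|[a^i\p_i,H]U\|_0\le C\|a\|_k\|U\|_k .
\]
Now apply \eqref{green}, for the operator $L_{a_j}+\mu_j$, to $HU_j$. Summing over the multipliers, we obtain
\begin{equation}\label{ident}
\sum_H\langle A^nHU_j,HU_j\rangle_\Gamma+\sum_H\operatorname{Re}\big\langle(\sD+2\mu_0)HU_j-2[L,H]U_j,\ HU_j\big\rangle_\Omega\le o(1).
\end{equation}

By \eqref{traces} we may replace $D_n$ by $\sZ(x,D')$ in the boundary sum, with an error $o(1)$. The resulting form has principal symbol $\sum h(\sZ)^TA^nh(\sZ)=A^n\sum h^2(\sZ)$. By (b), this symbol becomes positive definite once the symbol of the form $C|\cM U|_k^2$ is added. G\aa rding's inequality on $\Gamma$ shows that the boundary sum is at least $c_0|U_j|_k^2-o(1)$, with $c_0>0$.

\textbf{Step 3. The interior sum.} We use the following theorem of G\'erard and Tartar \cite{Ge,Tr}. If $W_j\rightharpoonup0$ in $L^2(\T^3)$, then along a subsequence there is a nonnegative Hermitian matrix measure $\mathfrak M$ on $\T^3\times S^2$ such that $\langle EW_j,W_j\rangle\to\int\tr(e\,d\mathfrak M)$ for every $E$ of order zero with principal symbol $e$. If $\mathcal P$ is a first order differential operator and $\mathcal PW_j$ is precompact in $H^{-1}$, then the principal symbol of $\mathcal P$ annihilates $\mathfrak M$.

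Take $W_j=(W_j^\alpha)_{|\alpha|=k}$ with $W_j^\alpha=1_\Omega D^\alpha U_j$. Differentiating $1_\Omega$ produces layers on $\Gamma$. By \eqref{traces} their densities are bounded in $L^2(\Gamma)$, so the layers are precompact in $H^{-1}$. Together with the rest of \eqref{traces}, this shows that
\[
D_iW_j^{\alpha'+e_l}-D_lW_j^{\alpha'+e_i}\quad(|\alpha'|=k-1)\qquad\text{and}\qquad A(x,D)W_j^\alpha
\]
are precompact in $H^{-1}$. Consequently $\mathfrak M^{\alpha\alpha'}=\xi^{\alpha+\alpha'}\mathfrak m$, where $\mathfrak m\ge0$ is a $5\times5$ matrix measure over $\overline\Omega$ with $A(x,\xi)\mathfrak m=0$.

In particular, $\mathfrak m$ vanishes near the directions $\eta=0$ over the collar. There we may therefore apply to $W_j$ a microlocal cutoff that vanishes near these directions, with an error $o(1)$ in $L^2$. A tangential operator commutes with $1_\Omega$, and its product with such a cutoff is a pseudodifferential operator with the product symbol \cite[Theorem 18.1.35]{Ho}. So the limit formula also holds for the tangential operators in \eqref{ident}. By \eqref{bracket} and (a), the interior sum converges to
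\[
\int\tr\Big(\big[w(\sD+2\mu_0)-\{\lambda_\circ,w\}A^0\big]\,d\mathfrak m\Big)\ \ge\ c_1\limsup_j\|U_j\|_k^2,\qquad c_1>0,
\]
where we used (I$_{\mu_0}$). Now \eqref{ident} gives $\tn{U_j}_k\to0$, a contradiction.
\end{proof}

\subsection{The solvability of the linearized problem}

Let $X_a^k\subset H^k(\Omega)$ be the completion of $C^\infty(\overline\Omega)$ in the norm $\tn U_k+\|L_aU\|_k$. It contains $H^{k+1}(\Omega)$. For $W=(U,\Psi)$ put $\tn W_k=\tn U_k+\|\Psi\|_{k+1}$. Let
\[
\cL_a:\ \mathcal X_a^k:=X_a^k\times H^{k+1}(\Omega)\longrightarrow\mathcal Y^k
\]
be the linearization of Problem \ref{prob}, with $L$ replaced by $L_a$.

\begin{proposition}\label{fred}
Assume {\rm(C1)} and {\rm(C2)}. Let $k\ge3$, and let $\delta$ be as small as Lemma \ref{weight} requires. There is $\varepsilon>0$ such that, for $\|a\|_k\le\varepsilon$,
\begin{equation}\label{est2}
\tn W_k\le C\big(\|\cL_aW\|_{\mathcal Y^k}+\|U\|_0\big),\qquad W\in\mathcal X_a^k .
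\end{equation}
If $a$ is also smooth, then $\cL_a$ is Fredholm of index zero.
\end{proposition}
\begin{proof}
Estimate \eqref{est2} follows from Lemmas \ref{weight} and \ref{energy}, the elliptic estimate for $\Psi$, and interpolation. The map $U\mapsto\kappa\dot\rho$ is compact from $H^k$ to $H^{k-1}$. Without it, $\cL_a$ is triangular and its Poisson block is invertible. So it suffices to show that $(L_a,\cM)$ has index zero on $X_a^k$. We deform this operator in three stages.

First increase $\mu$ in $(L_a+\mu,\cM)$ from $0$ to a large value $\mu_1$. Estimate \eqref{est} holds along this path.

Next deform $\cM$ to $\cM_t$, $0\le t\le1$. Replace $\mathcal V$ in \eqref{Vform} by $(1-t)\mathcal V+tn/(\rho c)$, and $\mathcal B_*$ by $(1-t)\mathcal B_*$. The kernels keep the form \eqref{kernel}, with
\[
\beta_t=(1-t)\beta+t\tau,\qquad \beta_{*,t}=(1-t)\beta_* .
\]
By \eqref{signs} there is a weight equal to $\omega(\tau-\nu)|\eta|^{2k-2}$ near the points of $\Sigma\cup\Sigma'$ over $\Gamma^-$. For $|\eta|=1$ and $R\ge0$ it has
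\[
q_w=-2\tau\varpi\ell+\ell^2+R\varpi^2 .
\]
Since $\tau\beta_t>0$ and $\tau\beta_{*,t}\ge0$ there, (B) holds for all $t$. This weight satisfies (I$_{\mu_1}$) if $\mu_1$ is large. So \eqref{est} holds for $(L_a+\mu_1,\cM_t)$. One $\varepsilon$ serves for all $t$, because $\cM_t$ is norm continuous on $H^k(\Gamma)$ and $[0,1]$ is compact.

Finally keep $\cM_1$ and increase $\mu$ further; \eqref{est} still holds. The conditions $\cM_1U=0$ are local:
\[
U=0\ \text{ on }\Gamma_{en}^+,\qquad \bv=\varpi n,\ \sigma=0\ \text{ on }\Gamma_{en}^-,\qquad p=0\ \text{ on }\Gamma_{ex}^- .
\]
On $\Gamma_{en}^+,\Gamma_{en}^-,\Gamma_{ex}^-,\Gamma_{ex}^+$ they define subspaces of dimensions $0,1,4,5$ on which $A^n>0$. These dimensions are the numbers of positive eigenvalues of $A^n$, so the conditions are maximal dissipative.

For a smooth symmetric system with noncharacteristic boundary and such conditions, and for all large $\mu$, the equation $(L_a+\mu)U=f\in H^{k+1}$ has a solution in $H^{k+1}$; see \cite{Fr,Ra}. Smooth boundary data are handled by lifting. So the range of $(L_a+\mu,\cM_1)$ is dense, and it is closed by \eqref{est}. The operator is injective by \eqref{green}, and is thus invertible.

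By \eqref{est}, every operator on this norm continuous path has closed range and finite-dimensional kernel. The index is constant along such a path, so it is zero.
\end{proof}

\subsection{Proof of Theorem \ref{th1}}

Choose $\delta_0$ so that Proposition \ref{fred} applies for $k=s-2,s-1,s$.

\textbf{Step 1. A uniformly invertible linear problem.} Since $\mathcal Y^k$ is dense in $\mathcal Y^{k-1}$, the codimension of the range of $\cL_0$ cannot increase when $k$ decreases. The kernel cannot shrink, and the index is zero. So the kernel is the same for the three values of $k$. As $X_0^s\subset H^s\subset X_0^{s-1}$, its dimension is $N$.

Choose a basis $Z_1,\dots,Z_N$ of the kernel, and smooth data $Y_1,\dots,Y_N$ spanning a complement $\mathcal E$ of the range in $\mathcal Y^s$. Put $FW=\sum\langle W,Z_i\rangle_{L^2}Y_i$. Then $\cL_0+F$ is invertible for $k=s$. For $k=s-1,s-2$ it has dense range and index zero, so it is invertible as well. For $k=s-1,s$ it follows that
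\[
\|U\|_0\le C\|(\cL_0+F)W\|_{\mathcal Y^{k-1}}\le C\|(\cL_a+F)W\|_{\mathcal Y^{k}}+C\|a\|_s\|U\|_k .
\]
Combining this with \eqref{est2}, we obtain for small $\|a\|_s$
\begin{equation}\label{est3}
\tn W_k\le C\|(\cL_a+F)W\|_{\mathcal Y^k},\qquad W\in\mathcal X_a^k,\quad k=s-1,s .
\end{equation}
For smooth $a$, the operator $\cL_a+F$ has index zero and is therefore invertible. For general small $a\in H^s$ and $d\in\mathcal Y^s$, approximate $a$ by smooth symmetric matrices and take a weak limit. This gives a solution of $(\cL_a+F)W=d$ with $\tn W_s\le C\|d\|_{\mathcal Y^s}$. It lies in $\mathcal X_a^{s-1}$, so it is unique by \eqref{est3}.

\textbf{Step 2. The iteration.} Let $a(U)$ be the change in the symmetric principal coefficients of \eqref{sym} when $U$ is added to the background. Problem \ref{prob} reads
\[
\cL_{a(U)}W=d+\mathcal N(W).
\]
In $\Omega$, the components of $\mathcal N$ are smooth functions of $(x,U,\nabla\Psi)$. On $\Gamma$ they are smooth functions of $(x,U)$, possibly followed by $\mathcal B_*$. All vanish to second order at $W=0$. On the ball $\mathcal J=\{\tn W_s\le\varepsilon_1\}$ we therefore have $\|a(U)\|_s\le C\varepsilon_1$ and
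\[
\|\mathcal N(W)\|_{\mathcal Y^s}\le C\tn W_s^2,\qquad
\|\mathcal N(W_1)-\mathcal N(W_2)\|_{\mathcal Y^{s-1}}\le C\varepsilon_1\tn{W_1-W_2}_{s-1}.
\]
For $\tilde W\in\mathcal J$ let $W$ solve $(\cL_{a(\tilde U)}+F)W=d+\mathcal N(\tilde W)$. Then $\tn W_s\le C(\|d\|_{\mathcal Y^s}+\tn{\tilde W}_s^2)$. So $\tilde W\mapsto W$ maps $\mathcal J$ into itself if first $\varepsilon_1$ and then $\varepsilon$ are chosen small. For two inputs,
\[
(\cL_{a(\tilde U_1)}+F)(W_1-W_2)=\mathcal N(\tilde W_1)-\mathcal N(\tilde W_2)-\Big(\sum_i\big(a^i(\tilde U_1)-a^i(\tilde U_2)\big)\p_iU_2,\ 0\Big).
\]
By \eqref{est3}, $\tn{W_1-W_2}_{s-1}\le C\varepsilon_1\tn{\tilde W_1-\tilde W_2}_{s-1}$. The ball $\mathcal J$ is complete in this weaker norm. So there is a unique fixed point, and it satisfies $\tn W_s\le C\|d\|_{\mathcal Y^s}$. It solves Problem \ref{prob} with data $d-FW$, which proves (i). If $N=0$, then $F=0$, which proves (ii).

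\textbf{Step 3. Analytic flows.} Under the hypotheses of (iii), consider a distribution supported in $\overline\Omega$ that solves the homogeneous system \eqref{lin}, or its adjoint, near $\overline\Omega$. We claim that it vanishes. Otherwise take a point where $\psi$ is maximal on its support. The level surface of $\psi$ through this point is noncharacteristic, so both systems have Cauchy--Kovalevskaya form with respect to it. Holmgren's theorem shows that the distribution vanishes near the point, a contradiction.

Extension by zero now shows that an element of $\ker\cL_0$ is determined by its Cauchy data $(U,\Psi,\p_n\Psi)|_\Gamma$. Next, a functional on $\mathcal Y^s$ that annihilates the range of $\cL_0$ and all smooth boundary data is a solution of the adjoint system supported in $\overline\Omega$. So it is zero.

We may therefore choose the $Y_i$ to be pure boundary data, and define $F$ by the $L^2(\Gamma)$ products of Cauchy data. Then $\cL_0+tF$ is invertible for every $t\ne0$, and Steps 1 and 2 apply with $tF$ in place of $F$. This proves (iii). If $\kappa=0$, we apply this argument to $(L,\cM)$ alone, so that the conditions on $\Phi$ are unchanged. \qed

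\section{The necessity of the geometric conditions}

Suppose that the property in Definition \ref{def} holds. Apply it to $td$, divide by $t$, and take a weak limit as $t\to0$. For each smooth $d$ we obtain $d'\in\mathcal E$ and a solution of the linearized problem with data $d+d'$ such that
\begin{equation}\label{linsol}
\|d'\|_{\mathcal Y^s}+\|U\|_s+\|\Psi\|_{s+1}\le C\|d\|_{\mathcal Y^s}.
\end{equation}
Complex data are allowed, by taking real and imaginary parts. In this section, negative Sobolev norms and norms of functions defined on $\T^3$ are taken on $\T^3$.

\subsection{Trapped streamlines}

\begin{lemma}\label{stream}
A structurally stable flow satisfies {\rm(C1)}.
\end{lemma}
\begin{proof}
Take $f=(F/(\gamma\rho),0,F)$ and all other data zero. With $\mathbf m=\rho\bv+\dot\rho\bu$, the linearized equations give
\begin{equation}\label{entropy}
\dv\mathbf m=0,\qquad \rho\bu\cdot\nabla\sigma+\mathbf m\cdot\nabla S=F .
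\end{equation}
Suppose that a streamline is trapped. Its closure $Z$ is compact and invariant, and $Z\subset\Omega$ because $u_n\ne0$ on $\Gamma$. Since $S$ is a first integral, a zero of $\nabla S$ in $Z$ lies on a trapped streamline on which $\nabla S=0$. For $F=1$, the function $\sigma$ would be unbounded on it. So $|\nabla S|$ is bounded below on a neighborhood $O\Subset\Omega$ of $Z$.

Let $\psi\in C_c^\infty(O)$ be real, and take $F=e^{i\Lambda S}\psi$. Testing \eqref{entropy} with $e^{-i\Lambda S}\psi$ gives
\[
\|\psi\|_0^2=-\int e^{-i\Lambda S}\sigma\,\rho\bu\cdot\nabla\psi-\frac i\Lambda\int e^{-i\Lambda S}\,\mathbf m\cdot\nabla\psi .
\]
For $\chi\in C_c^\infty(O)$ we have $\limsup_{\Lambda\to\infty}\Lambda^{\mp s}\|e^{i\Lambda S}\chi\|_{\pm s}\le C\|\chi\|_0$. Hence \eqref{linsol} yields $\|\psi\|_0\le C\|\bu\cdot\nabla\psi\|_0$. By density this holds for Lipschitz $\psi$ with compact support in $O$.

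Let $X_t$ be the flow of $\bu$, which preserves $\rho\,dx$. Fix $0\ne\chi\in C_c^\infty(-1,1)$. Given $T$, take a smooth $\psi_0\neq0$ supported sufficiently close to a point of $Z$, and define $\psi\ge0$ by
\[
\psi^2=\int\chi(t/T)^2\,\psi_0^2\circ X_{-t}\,dt .
\]
Then $\psi$ is Lipschitz and supported in $O$, and $|\bu\cdot\nabla\psi|^2\le T^{-2}\int\chi'(t/T)^2\psi_0^2\circ X_{-t}\,dt$. So $\|\bu\cdot\nabla\psi\|_0\le CT^{-1}\|\psi\|_0$, which is a contradiction for large $T$.
\end{proof}

\subsection{Wave packets along Mach rays}

We first reduce the acoustic part of the formal adjoint $L^*$ to a scalar self-adjoint operator.

\begin{lemma}\label{scalar}
There are a column $\cR$ of operators of order $-\frac12$ on $\T^3$, with principal symbol $(c|\xi|)^{-1/2}\mathbf r$, and a scalar self-adjoint operator $Q$ with principal symbol $\lambda$, such that $L^*\cR+iA^0\cR Q$ has order $-\frac32$ over $\Omega$.
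\end{lemma}
\begin{proof}
Take $\cR_0$ and $Q_1$ with principal symbols $\mathbf r$ and $-i\lambda$. Then $L^*\cR_0-A^0\cR_0Q_1$ has order zero. Split its symbol along $A^0\mathbf r$ and the range of $A-\lambda A^0$. The first part is removed by changing $Q_1$ at order $0$, and the second by changing $\cR_0$ at order $-1$. The error then has order $-1$.

Multiply on the left by $\cR_0^*$ and add the adjoint. The operator $\cR_0^*A^0\cR_0$ is self-adjoint with principal symbol $1$, and $L+L^*=\sD$. Hence $Q_1+Q_1^*$ has order zero and principal symbol $\sD\mathbf r\cdot\mathbf r$.

Put $J=c^{-1/2}(1-\Delta)^{-1/4}$ and $Q_2=J^{-1}Q_1J$. Then $Q_2-Q_1$ has principal symbol $\frac12\{\lambda,\log(c|\xi|)\}$. By Lemma \ref{action}, $Q_2+Q_2^*$ has order $-1$ over $\Omega$. Take $\cR=\cR_0J$ and $Q=\frac i2(Q_2-Q_2^*)$.
\end{proof}

Below, wave front sets are semiclassical, with parameter $1/\Lambda$. The unitary group $e^{-itQ}$ transports them by the Hamilton flow of $\lambda$; see \cite{Zw}.

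\begin{lemma}\label{packet}
Let a Mach ray be injective and lie in $\Omega$ for $t$ near a compact interval $I$. Suppose that $M(x(t_*))>1$ for some $t_*\in I$. Then there are solutions $y(t)=y_{\Lambda,\epsilon}(t)$ of $\p_ty=-iQy$ with the following properties. For $t\in I$, the wave front set of $y(t)$ is within $O(\epsilon)$ of $(x(t),\xi(t))$. If $Y[\chi]=\int\chi(t)y(t)\,dt$, then for real $\chi,\chi_1\in C_c^\infty(I)$ and $m\in\R$,
\begin{equation}\label{norms}
\langle Y[\chi_1],Y[\chi]\rangle\to\int\chi\chi_1\,dt,\qquad
\Lambda^{-2m}\|Y[\chi]\|_m^2\to\int\chi^2|\xi(t)|^{2m}\,dt,
\end{equation}
as first $\Lambda\to\infty$ and then $\epsilon\to0$.
\end{lemma}
\begin{proof}
At $t_*$ we have $\p_\xi\lambda=\bu-c\hat\xi\ne0$. So near $x(t_*)$ we can solve $\lambda(x,\nabla\phi)=0$ with $\nabla\phi(x(t_*))=\xi(t_*)$. For amplitudes $a$ supported there,
\[
Q(ae^{i\Lambda\phi})=e^{i\Lambda\phi}Ta+O_{L^2}(\Lambda^{-1}).
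\]
Here $T$ is a symmetric first order differential operator with principal part $-iX$, where $X=\p_\xi\lambda(x,\nabla\phi)\cdot\nabla$. Choose coordinates $(z_1,z')$ centered at $x(t_*)$ with $X=\p_{z_1}$, and a nowhere vanishing solution of $Ta_0=0$. By the symmetry of $T$, the density $|a_0|^2dx$ is invariant under $X$. We normalize it to be $dz$.

Take $a_1(z_1)=\epsilon^{-1}a_*(z_1/\epsilon)$, where $0\le a_*\in C_c^\infty(-1,1)$ and $\int a_*=1$. Take $a_2(z')$ of unit $L^2$ norm, supported in $|z'|<\epsilon'\le\epsilon$. Let $y(t_*)=a_0a_1a_2e^{i\Lambda\phi}$. For $|t-t'|\le2\epsilon$, unitarity and Duhamel's formula give
\[
\langle y(t),y(t')\rangle\to k_\epsilon(t-t'):=\int a_1(z_1-t+t')\,a_1(z_1)\,dz_1\qquad(\Lambda\to\infty).
\]
For $t,t'\in I$ with $|t-t'|\ge2\epsilon$, the wave front sets of $y(t)$ and $y(t')$ are disjoint if $\epsilon'$ is small, because the ray is injective. Their products in every $H^m$ are then $O(\Lambda^{-\infty})$. As $k_\epsilon$ is an approximate identity, the first limit follows.

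For the second limit, replace $\Lambda^{-2m}(1-\Delta)^my(t)$ by $|\xi(t)|^{2m}y(t)$. For large $\Lambda$ this changes each product by $O(\epsilon)\|y\|_0^2=O(1)$. Only the pairs with $|t-t'|\le2\epsilon$ contribute, so the total error is $O(\epsilon)$.
\end{proof}

\begin{lemma}\label{inf}
Assume \eqref{linsol} for data consisting only of $b-\bar b\in C_c^\infty(\Omega)$.
\begin{enumerate}[\rm(a)]
\item Let a Mach ray stay in $\Omega$ for all $t\in\R$. Suppose that one of its points is a limit of points of $\Sigma$ that lie over $\{M>1\}$ and on nonperiodic rays. Then $\inf_{\R}|\xi|=0$. No boundary condition is needed for this.
\item Let a Mach ray enter $\Omega$ transversally at $t=0$, either through $\Gamma_{en}^+$ or at a point of $\Gamma^-$ with $R>\delta^2|\eta|^2$. Suppose that it stays in $\Omega$ for $t>0$, and at a positive distance from $\Gamma$ for $t\ge1$. Then $\inf_{t\ge0}|\xi|=0$.
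\end{enumerate}
\end{lemma}
\begin{proof}
Take $b-\bar b=-\Delta\psi$ with $\psi\in C_c^\infty(\Omega)$. By elliptic regularity, $\Psi-\psi$ is bounded by $C\|\psi\|_{s+1}$ in $H^{s+2}_{\rm loc}(\Omega)$, and in $H^{s+2}(\Omega)$ in case (b). Thus
\begin{equation}\label{forced}
LU=(0,\rho\nabla\psi,0)+G,\qquad \|U\|_s\le C\|\psi\|_{s+1},
\end{equation}
with $G$ bounded in the same way in $H^{s+1}_{\rm loc}(\Omega)$ or $H^{s+1}(\Omega)$.

\textbf{Step 1. Proof of (a).} First let the ray and $I$ be as in Lemma \ref{packet}. Let $\vartheta\in C_c^\infty(\Omega)$ equal $1$ near $x(I)$, and test \eqref{forced} with $\vartheta\cR Y[\chi]$. The cutoff only produces errors $O(\Lambda^{-\infty})$.

Let $\cR_{\bv}$ be the velocity part of $\cR$. The scalar operator $\mathcal Ty=-\dv(\rho\cR_{\bv}y)$ is elliptic of order $\frac12$. Since $-iQY[\chi]=-Y[\chi']$, Lemma \ref{scalar} gives
\begin{equation}\label{pair}
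\langle\psi,\mathcal TY[\chi]\rangle=-\langle U,A^0\cR Y[\chi']\rangle+O(\Lambda^{-s-3/2})\|\psi\|_{s+1},
\end{equation}
where $U$ has been extended boundedly to $H^s(\T^3)$. Choose $\psi=\vartheta\mathcal SY[\chi_1]$, where $\mathcal S$ is a parametrix of $\mathcal T^*$. By \eqref{forced} and \eqref{norms},
\[
\Big|\int\chi\chi_1\,dt\Big|\le C\Big(\int\chi_1^2|\xi|^{2s+1}dt\Big)^{1/2}\Big(\int\chi'^2|\xi|^{-2s-1}dt\Big)^{1/2}.
\]
The constant depends only on \eqref{linsol} and on the norms of fixed operators on $\T^3$. In particular it is independent of the ray and of $I$. Varying $\chi_1$, we get the Hardy inequality
\begin{equation}\label{hardy}
\int\chi^2|\xi|^{-2s-1}dt\le C\int\chi'^2|\xi|^{-2s-1}dt .
\end{equation}
By continuous dependence of rays on their initial points, \eqref{hardy} holds for the ray in (a) and all $\chi\in C_c^\infty(\R)$. If $\inf|\xi|>0$, then $|\xi|^{-2s-1}$ is bounded, so \eqref{hardy} extends to $\chi=e^{-\varepsilon|t|}$. This gives $1\le C\varepsilon^2$ for every $\varepsilon>0$, which is impossible.

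\textbf{Step 2. Regularity near the point of entry.} In case (b), fix a collar whose closure misses the closure of $x([1,\infty))$, and let $\psi$ vanish on it. In this collar \eqref{forced} says that $(D_n-\mathcal Z)U\in H^{s+1}$, where $\mathcal Z$ is tangential with principal symbol $\sZ$. Near the entry point $(x(0),\eta(0))$, the root $\zeta$ belonging to the ray is real and simple.

We use Taylor's decoupling \cite{Ta1}. It gives a tangential row operator $E$ of order zero, whose principal symbol is the left eigenvector of $\sZ$ for this root, and a scalar tangential operator $\mathcal Z_1$ with principal symbol $\zeta$, such that
\[
(D_n-\mathcal Z_1)E=E(D_n-\mathcal Z)
\]
near the entry point, modulo tangential smoothing operators.

On $\Gamma_{en}^+$ the trace of $U$ is smooth. On $\Gamma^-$, by \eqref{flux}, the left eigenvector is proportional to $\ell+\nu\varpi$. Lemma \ref{alg} and \eqref{transp} give $\nu=\sgn\tau\sqrt R=\beta$ near the entry point. So there the boundary condition makes $EU|_\Gamma$ smooth, up to an operator of order $-1$ applied to $U|_\Gamma\in H^{s-1/2}$. In both cases $EU|_\Gamma$ is microlocally in $H^{s+1/2}$.

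The energy estimate for the scalar hyperbolic operator $D_n-\mathcal Z_1$ propagates this regularity to $(x(t_0),\xi(t_0))$ for a small $t_0>0$. At that point the pair $(L,E)$ has injective principal symbol. Hence $U$ is bounded by $C\|\psi\|_{s+1}$ in $H^{s+1/2}$, microlocally in a fixed conic neighborhood of $(x(t_0),\xi(t_0))$.

\textbf{Step 3. Proof of (b).} The entering ray is injective, and $M>1$ near its entry point because $\dot x\ne0$ there. Repeat Step 1 with $\chi_1\in C_c^\infty(1,\infty)$, cutting $\psi$ off so that it vanishes on the collar. Let $\chi$ rise from $0$ to $1$ in a short interval around $t_0$ and remain $1$ up to $t=1$.

By Step 2, the part of $\chi'$ near $t_0$ contributes $O(\Lambda^{-s-1})\|\psi\|_{s+1}$ to \eqref{pair}, which vanishes in the limit. So \eqref{hardy} holds with both integrals taken over $(1,\infty)$. If $\inf|\xi|>0$, the choice $\chi=e^{-\varepsilon(t-1)}$ for $t\ge1$ gives a contradiction as before.
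\end{proof}

\subsection{Proofs of Theorems \ref{th2} and \ref{th3}}

Theorem \ref{th3} follows from Lemma \ref{inf}(a). We prove Theorem \ref{th2} in three steps.

By (G2) and compactness, there is $\delta_1>0$ such that $R>\delta_1^2|\eta|^2$ wherever a forward trapped Mach ray meets $\Gamma^-$. If (C1) and (C2) hold, we also require $\delta_1\le\delta_0$. Both sufficiency statements then follow from Theorem \ref{th1}. Assume now that the flow is stable up to finitely many modes.

\textbf{Step 1. A uniform drop of frequency.} Follow a forward trapped ray backward. By (G2), it either stays in $\Omega$ for all time, or enters transversally and then stays in $\Omega$. In the second case its limit points lie on trapped rays, so they are not over $\Gamma$. By (G1), one of the two parts of Lemma \ref{inf} applies.

Thus every forward trapped point has a time $t$ with $|\xi(t)|<\frac14|\xi(0)|$. Moreover, either $t>0$ or the whole ray lies in $\Omega$. By continuity and compactness there is $T>0$ with the following property:
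\begin{quote}
If a ray stays in $\overline\Omega$ on $[0,T]$, then there is $t\in[-T,T]$ such that $|\xi(t)|<\frac14|\xi(0)|$ and the ray stays in $\overline\Omega$ between $0$ and $t$.
\end{quote}

Call a point of $\Sigma$ \emph{slow} if on $[0,T]$ its ray stays in $\overline\Omega$ and satisfies $|\xi(t)|\ge\frac14|\xi(0)|$. Follow a slow point backward for time $T$, or until it leaves $\overline\Omega$, and let $t_1$ minimize $|\xi|$ on this interval. Then $|\xi(t_1)|<\frac14|\xi(0)|$, and $|\xi(t)|\ge|\xi(t_1)|$ on $[t_1,T]$. So the point at time $t_1$ is slow again.

We iterate this, and use that $\frac d{dt}\log|\xi|$ is bounded. It follows that the ray of a slow point stays in $\overline\Omega$ for all $t\le0$, and that
\begin{equation}\label{back}
|\xi(t)|\le Ce^{c_0t}|\xi(0)|\qquad(t\le0),
\end{equation}
with uniform constants $C,c_0>0$.

\textbf{Step 2. Proof of (C2).} Suppose that a trapped ray is not red-shifted. Then it has a point from which $|\xi(t)|>\frac12|\xi(0)|$ on $[0,T]$, since otherwise $|\xi|$ would decay exponentially. The ray lies in $\Omega$, so a bounded neighborhood $O$ of this point in $\Sigma$ consists of slow points.

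We have $d\lambda\ne0$ on $\Sigma$, because a zero would be a constant trapped ray, contrary to Step 1. So the Liouville measure $dx\,d\xi/d\lambda$ on $\Sigma$ is smooth, positive and invariant under the flow. It is homogeneous of degree two in $\xi$, so $\Sigma\cap\{|\xi|\le\varrho\}$ has measure $O(\varrho^2)$. By \eqref{back}, the measure of the image of $O$ at time $t$ tends to zero as $t\to-\infty$. This contradicts invariance. Hence (C2) holds, and (ii) is proved.

\textbf{Step 3. Proof of (C1) and (C3).} Let the flow be structurally stable. Then (C1) holds by Lemma \ref{stream}, and (C2) holds by Step 2. By \eqref{linsol} with $d'=0$, the range of $\cL_0$ on $\mathcal X_0^{s-1}\supset H^s\times H^{s+1}$ contains all smooth data. This operator is Fredholm of index zero, so it is injective. Thus $N=0$. \qed

\section{The analysis of potential flows and spiral flows}

\subsection{Proof of Theorem \ref{th4}}

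Since $\bu\cdot\nabla\varphi>0$ on $\overline\Omega$, (C1) holds. Along a Mach ray,
\begin{equation}\label{mono}
\frac d{dt}\varphi(x(t))=\frac1\alpha\,\bu\cdot(\bu-c\hat\xi)=\frac{|\bu|^2-c^2}{\alpha}\ge0 .
\end{equation}
Over a sonic point, $\Sigma$ consists of the single direction $\hat\xi=\bu/c$. There
\[
\dot x=0,\qquad \dot\xi=-c|\xi|\nabla M,\qquad \frac d{dt}\log|\xi|=-\bu\cdot\nabla M .
\]
So the fixed points of the induced flow of $(x,\hat\xi)$ are exactly the points over exceptional sonic points. Each gives a trapped ray, which is red-shifted exactly when $\bu\cdot\nabla M>0$. Hence (C2) implies \eqref{acc}.

Conversely, assume \eqref{acc} and take a trapped ray. By \eqref{mono}, $\varphi$ is constant on the forward limit set of $(x,\hat\xi)$. That set is invariant, so it lies over sonic points and consists of fixed points. Therefore $\frac d{dt}\log|\xi|\le-c_0<0$ for large $t$, which gives (C2).

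By \eqref{mono}, no ray through a supersonic point is periodic. If supersonic points converge to a sonic point, the directions of $\Sigma$ over them converge to $\bu/c$. This proves the assertion on (G1).

Finally, let $\{M\ge1\}$ be nonempty and disjoint from $\Gamma$, and let $x_*$ maximize $\varphi$ on it. For every vector $\mathbf e$ with $\mathbf e\cdot\bu(x_*)>0$, we have $M(x_*+t\mathbf e)<1$ for small $t>0$. So $M(x_*)=1$ and $\mathbf e\cdot\nabla M(x_*)\le0$ for all such $\mathbf e$. Thus $\nabla M(x_*)$ is a nonpositive multiple of $\bu(x_*)$, and \eqref{acc} fails. \qed

\subsection{Proof of Theorem \ref{th5}}

\textbf{Step 1. The Mach rays.} Let $(\xi_r,\xi_\theta,\xi_z)$ be the momenta conjugate to $(r,\theta,z)$, and put $M_i=U_i/c$. Completing the square gives
\[
|\xi|^2-\frac{(\bu\cdot\xi)^2}{c^2}=Y^2+\xi_z^2-V(r)\xi_\theta^2,\qquad
Y=\sqrt{1-M_1^2}\,\Big(\xi_r-\frac{U_1U_2\,\xi_\theta}{r(c^2-U_1^2)}\Big).
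\]
Up to a change of parameter, the Mach rays are null bicharacteristics of this function. The momenta $\xi_\theta\ne0$ and $\xi_z$ are conserved, and $Y^2+\xi_z^2=V\xi_\theta^2$. So on each ray $V\ge0$, $Y$ is bounded, and $|\xi|$ is bounded above and below. In the new parameter,
\begin{equation}\label{Y}
\dot r=2\sqrt{1-M_1^2}\;Y,\qquad \dot Y=\sqrt{1-M_1^2}\;\xi_\theta^2\,V'(r).
\end{equation}

\textbf{Step 2. Proof of (i).} If $V'\neq0$ on $\{V\ge0\}$, then $|\dot Y|$ is bounded below on each ray. So no Mach ray is trapped, and (C2) holds. Condition (C1) holds because $U_1\ne0$.

As in \cite{WZ}, the quantities $r\rho U_1$, $rU_2$ and $S$ are constant, and
\begin{equation}\label{ode}
\frac{r\rho'}{\rho}=\frac{|\bu|^2+r\Phi'}{c^2-U_1^2},\qquad (r\Phi')'=r(\kappa\rho-\bar b).
\end{equation}
So the flow is analytic near $\overline\Omega$, and $\psi=r$ satisfies the hypothesis of Theorem \ref{th1}(iii). Furthermore,
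\begin{equation}\label{mach}
r^2V=\frac{M_2^2}{1-M_1^2}-1,\qquad M_1^2=C_1r^{-2}\rho^{-\gamma-1},\qquad M_2^2=C_2r^{-2}\rho^{1-\gamma},
\end{equation}
with constants $C_1>0$ and $C_2\ge0$. If $|\bu|^2+r\Phi'\ge0$, then $\rho'\ge0$. Where $V\ge0$ we have $M_2\ne0$, so $(r^2V)'<0$ and hence $V'<0$ there.

For the cylinder with lids take $L_z=4$, and consider the reflection $z\mapsto2-z$, $u_3\mapsto-u_3$. Choose $\mathcal B$ and $\mathcal B_*$ to commute with it. If $a$ respects the reflection, so does every operator in the deformation used in Proposition \ref{fred}. Hence that proposition and the proof of Theorem \ref{th1} apply within the invariant functions. Invariant solutions satisfy $u_3=\p_z\Phi=0$ on $z=\pm1$.

\textbf{Step 3. Proof of (ii).} By \eqref{Y}, the conditions $r=r_*$, $Y=0$ and $\xi_z^2=V(r_*)\xi_\theta^2$, with $U_2\xi_\theta>0$, define a Mach ray in $\{M>1\}$ on which $|\xi|$ is constant. It is a helix with $|dz/d\theta|=V(r_*)^{-1/2}$. By the irrationality assumption it is not periodic, so Theorem \ref{th3} applies.

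To construct such a flow, prescribe at $r_*$ any state with $0<U_1^2<c^2<U_2^2$. By \eqref{ode} and \eqref{mach}, $V'(r_*)$ is a strictly decreasing affine function of $\Phi'(r_*)$. So it vanishes for exactly one value of $\Phi'(r_*)$. Solving \eqref{ode} with these initial values on a short interval around $r_*$ gives the required flow. \qed

\end{document}
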